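\documentclass[10pt, reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[On weakly regular planar and bent monomials]{On weakly regular planar and bent monomials of degree up to $\sqrt{q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zieve determined the planar monomials $x^d$ over a finite field of odd order $q$ in the range $q \geq (d-1)^4$. We determine the weakly regular planar monomials in the range $q>(d-3)^2$, in every odd characteristic and every extension degree. We also find the possible exponents of weakly regular bent and plateaued monomials when $d\cdot\gcd(d,q-1) \leq \sqrt{q}$. The proofs reduce weak regularity to a multiplicative character sum in one variable.
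\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $p$ be an odd prime and let $\F_q$ be the field of order $q=p^n$. A function $f:\F_q \to \F_q$ is \emph{planar} if $x \mapsto f(x+y)-f(x)$ is a bijection for every $y \in \F_q^*$. Dembowski and Ostrom \cite{DO} introduced these functions in order to construct projective planes. Two families of planar monomials $x^d$ are known. Since $x^d$ and $x^{pd}$ are planar together, we describe them with $p \nmid d$:
\begin{align}
d&=p^k+1, && \text{where } k\geq 0 \text{ and } n/\gcd(k,n) \text{ is odd}, \label{famDO}\\
d&=\tfrac{1}{2}(3^k+1), && \text{where } p=3 \text{ and } \gcd(k,2n)=1. \label{famCM}
\end{align}
The second family is due to Coulter and Matthews \cite{CM}. They also showed that, for exponents of these two shapes, the conditions on $k$ are necessary for planarity. The monomial case of the Dembowski--Ostrom conjecture says that there is nothing else once $p \geq 5$.

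\begin{conj}\label{conj_DO}
If $p \geq 5$ and $x^d$ is planar on $\F_q$, then $d \equiv p^i+p^j \pmod{q-1}$ for some $i,j \geq 0$.
\end{conj}

One line of work fixes $n$. In particular, the cases $n=1,2,3,4$ are due to Johnson \cite{J}, Coulter \cite{C}, Bergman, Coulter and Villa \cite{BCV}, and Coulter and Lazebnik \cite{CL}, respectively. A second line of work allows all $p$ and $n$ but bounds $d$. After results of Hernando, McGuire and Monserrat \cite{HMM} and Leducq \cite{L}, it led to the following theorem.

\begin{theorem}[Zieve \cite{Z}]\label{thm_Zieve}
Let $p \nmid d$ and $q \geq (d-1)^4$. Then $x^d$ is planar on $\F_q$ if and only if \eqref{famDO} or \eqref{famCM} holds.
\end{theorem}

The fourth power comes from counting points on a plane curve whose genus may be of order $d^2$. We will replace it by a square for monomials which are weakly regular, a notion we now recall.

Put $\zeta:=e^{2\pi i/p}$ and $\psi(x):=\zeta^{\Tr(x)}$, where $\Tr$ is the trace from $\F_q$ to $\F_p$. For $a \in \F_q^*$, the Walsh transform of $\Tr(ax^d)$ is
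\begin{equation*}
W_a(b):=\sum_{x \in \F_q} \psi(ax^d+bx) \qquad (b \in \F_q).
\end{equation*}
We say that $\Tr(ax^d)$ is \emph{weakly regular plateaued} if there is a complex number $u$ such that every non-zero value of $W_a$ has the form $u\zeta^j$ (compare \cite{MOS}). We call $M:=|u|$ its \emph{amplitude}. By Parseval's identity $W_a$ is then non-zero at exactly $q^2/M^2$ points, so $M \geq \sqrt{q}$. If $M=\sqrt{q}$, the function is \emph{weakly regular bent} \cite{HK, KSW}.

The monomial $x^d$ is planar exactly when $|W_a(b)|=\sqrt{q}$ for all $a \neq 0$ and all $b$. It is called \emph{weakly regular} if, in addition, $\Tr(ax^d)$ is weakly regular bent for every $a \neq 0$. All known planar monomials have this property. For \eqref{famDO} this is classical, and for \eqref{famCM} see Helleseth, Hollmann, Kholosha, Wang and Xiang \cite{HHKWX}. Our main result is as follows.

\begin{theorem}\label{thm_Planar}
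Let $d \geq 2$, $p \nmid d$ and $q>(d-3)^2$. Then $x^d$ is planar and weakly regular on $\F_q$ if and only if \eqref{famDO} or \eqref{famCM} holds.
\end{theorem}

Up to multiplication by a power of $p$, every exponent allowed by Conjecture \ref{conj_DO} is congruent to $p^k+1$ with $k \leq n/2$. All of these lie in the range of Theorem \ref{thm_Planar}, while the range of Theorem \ref{thm_Zieve} stops at $k=n/4$. We do not prove Conjecture \ref{conj_DO} in full: our argument needs both the bound on $d$ and weak regularity.

The method also applies to a single function $\Tr(ax^d)$, with no assumption of planarity.

\begin{theorem}\label{thm_Bent}
Let $d \geq 2$, $p \nmid d$, $a \in \F_q^*$ and $\delta:=\gcd(d,q-1)$. Suppose that $\Tr(ax^d)$ is weakly regular plateaued of amplitude
\begin{equation*}
M>\delta(d-3)+1.
\end{equation*}
Then either $d=p^k+1$ with $k \geq 0$, or $p=3$ and $d=\frac{1}{2}(3^k+1)$ with $k$ odd.
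\end{theorem}

The inequality holds whenever $\delta d \leq \sqrt{q}$. No exponent can be removed from the conclusion, since by Theorem \ref{thm_Planar} each of them occurs for infinitely many $n$.

Both theorems come from a third moment of $W_a$, in which the three factors are Galois conjugates chosen so that the roots of unity cancel. Gauss sums convert this moment into character sums over the values of
\begin{equation}\label{def_P}
P_\lambda(z):=\lambda(z+1)^d+(z-\lambda)^d-(\lambda+1)z^d \in \F_p[z], \qquad \lambda \in \F_p \setminus \{0,-1\}.
\end{equation}
For planar monomials the outcome is an exact criterion, valid for every $d$.

\begin{theorem}\label{thm_Criterion}
Let $x^d$ be planar on $\F_q$. The following are equivalent.
\begin{enumerate}
\item[(i)] The monomial $x^d$ is weakly regular.
\item[(ii)] For all $\lambda \in \F_p \setminus\{0,-1\}$ and $z \in \F_q$, the element $\lambda(\lambda+1)P_\lambda(z)$ is a non-zero square in $\F_q$.
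\item[(iii)] For all $z \in \F_q$, the element $(z+1)^d+(z-1)^d-2z^d$ is twice a non-zero square in $\F_q$.
\end{enumerate}
\end{theorem}

When $q>(d-3)^2$, Weil's bound and (ii) force each $P_\lambda$ to be a constant times a square. It then remains to find the exponents for which this happens.

In Section 2 we evaluate the third moment and study the multiple roots of $P_\lambda$. Theorems \ref{thm_Planar}, \ref{thm_Bent} and \ref{thm_Criterion} are proved in Section 3, and Section 4 comments on the role of weak regularity.

\section{Preliminaries}

Throughout, $d \geq 2$, $\delta:=\gcd(d,q-1)$ and $\lambda \in \F_p \setminus \{0,-1\}$. The terms in $z^d$ and $z^{d-1}$ cancel in \eqref{def_P}, so $\deg P_\lambda \leq d-2$.

\subsection{Gauss Sums and a Third Moment}

The standard facts used here can be found in \cite[Ch.~5]{LN}. Multiplicative characters of $\F_q$ are extended by $\chi(0):=0$. We write $\varepsilon$ for the trivial character and $\phi$ for the quadratic character. For $\chi \neq \varepsilon$ the Gauss sum $g(\chi):=\sum_{x \in \F_q} \chi(x)\psi(x)$ has absolute value $\sqrt{q}$, and $g(\phi)^2=\phi(-1)q$. For $c \in \F_q^*$,
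\begin{equation}\label{for_Power}
\sum_{y \in \F_q} \psi(cy^d)=\sum_{\substack{\chi^\delta=\varepsilon\\ \chi \neq \varepsilon}} \overline{\chi}(c)\, g(\chi).
\end{equation}
For $\mu \in \F_p^*$, let $\sigma_\mu$ be the automorphism of $\mathbb{Q}(\zeta)$ taking $\zeta$ to $\zeta^\mu$. Then $\sigma_\mu(g(\phi))=\phi(\mu)g(\phi)$.

\begin{theorem}[Weil, {\cite[Thm.~5.41]{LN}}]\label{thm_Weil}
Let $\chi$ have order $m>1$. Let $P \in \F_q[z]$ have positive degree and $r$ distinct roots in $\overline{\F}_q$, and suppose that $P$ is not a constant times an $m$-th power. Then
\begin{equation*}
\Bigl|\sum_{z \in \F_q} \chi(P(z))\Bigr| \leq (r-1)\sqrt{q}.
\end{equation*}
\end{theorem}

For $w \in \mathbb{Q}(\zeta)$ define
\begin{equation*}
\langle w \rangle_\lambda:=\sigma_\lambda(w)\cdot w\cdot \sigma_{-\lambda-1}(w).
\end{equation*}
Since $\lambda+1+(-\lambda-1)=0$, we have
\begin{equation}\label{for_Bracket}
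\langle \pm\zeta^j w \rangle_\lambda=\pm\langle w \rangle_\lambda.
\end{equation}
We also have
\begin{equation}\label{for_BracketGauss}
\langle g(\phi) \rangle_\lambda=\phi(-\lambda(\lambda+1))\,g(\phi)^3=\phi(\lambda(\lambda+1))\,q\,g(\phi).
\end{equation}
A related cancellation underlies the convolution identities for weakly regular bent functions of Pott, Tan, Feng and Ling \cite{PTFL}.

\begin{lemma}\label{lem_Moment}
Let $Z_\lambda$ be the number of $z \in \F_q$ with $P_\lambda(z)=0$. For every $a \in \F_q^*$,
\begin{equation*}
\frac{1}{q}\sum_{b \in \F_q} \langle W_a(b) \rangle_\lambda
=qZ_\lambda+\sum_{\substack{\chi^\delta=\varepsilon\\ \chi \neq \varepsilon}} g(\chi) \sum_{z \in \F_q} \overline{\chi}(aP_\lambda(z)).
\end{equation*}
\end{lemma}

\begin{proof}
We have $\sigma_\mu(W_a(b))=\sum_x \psi(\mu ax^d+\mu bx)$. Summing over $b$ first, the left side becomes
\begin{equation*}
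\sum_{\lambda x_1+x_2=(\lambda+1)x_3} \psi\bigl(a(\lambda x_1^d+x_2^d-(\lambda+1)x_3^d)\bigr).
\end{equation*}
The triples in this sum are $(t+y,\,t-\lambda y,\,t)$ with $t,y \in \F_q$. Those with $y=0$ contribute $q$. For $y \neq 0$ we put $t=zy$, and the summand becomes $\psi(aP_\lambda(z)y^d)$. The total is therefore
\begin{equation*}
\sum_{z \in \F_q}\sum_{y \in \F_q} \psi\bigl(aP_\lambda(z)y^d\bigr).
\end{equation*}
The inner sum is $q$ if $P_\lambda(z)=0$, and is given by \eqref{for_Power} otherwise.
\end{proof}

\subsection{Multiple Roots of $P_\lambda$}

In this subsection we assume that $p \nmid d$, and we write
\begin{equation*}
d=se+1, \qquad s \text{ a power of } p \text{ (possibly } 1\text{)}, \qquad p \nmid e.
\end{equation*}
All roots are taken in $\overline{\F}_p$.

\begin{lemma}\label{lem_Roots}
The polynomial $P_\lambda$ is non-zero of degree $s(e-1)$. An element $\theta$ is a multiple root of $P_\lambda$ if and only if
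\begin{equation}\label{for_Multiple}
(\theta+1)^e=(\theta-\lambda)^e=\theta^e.
\end{equation}
Such a root is non-zero. Its multiplicity is $s+1$ if $\theta^s=\theta$, and is $s$ otherwise.
\end{lemma}

\begin{proof}
Let
\begin{equation*}
A:=\lambda(z+1)^e+(z-\lambda)^e-(\lambda+1)z^e, \qquad B:=\lambda\bigl((z+1)^e-(z-\lambda)^e\bigr).
\end{equation*}
As $\lambda^s=\lambda$, we have
\begin{equation}\label{for_AB}
P_\lambda=zA^s+B^s \qquad \text{and} \qquad P_\lambda'=d\,A^s.
\end{equation}
Here $\deg A \leq e-2$, and $B$ has leading term $e\lambda(\lambda+1)z^{e-1}$. This gives the degree of $P_\lambda$ when $s>1$. When $s=1$ we have $p \nmid d(d-1)$, so the coefficient $\binom{d}{2}\lambda(\lambda+1)$ of $z^{d-2}=z^{e-1}$ is non-zero.

By \eqref{for_AB}, $\theta$ is a multiple root if and only if $A(\theta)=B(\theta)=0$, which is \eqref{for_Multiple}. Let $w$ be the common value in \eqref{for_Multiple}. Since $\theta$ and $\theta+1$ cannot both vanish, $w \neq 0$ and $\theta \notin\{0,-1,\lambda\}$. Differentiating gives
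\begin{align*}
A'(\theta)&=ew\left(\frac{\lambda}{\theta+1}+\frac{1}{\theta-\lambda}-\frac{\lambda+1}{\theta}\right)
=\frac{ew\lambda(\lambda+1)}{\theta(\theta+1)(\theta-\lambda)} \neq 0,\\
B'(\theta)&=ew\lambda\left(\frac{1}{\theta+1}-\frac{1}{\theta-\lambda}\right)=-\theta A'(\theta).
\end{align*}
Thus $P_\lambda=(z-\theta)^sR$, where $R(\theta)=(\theta-\theta^s)A'(\theta)^s$. If $\theta^s \neq \theta$, the multiplicity is $s$. If $\theta^s=\theta$, it is at least $s+1$. It cannot be larger, because $P_\lambda'$ vanishes to order exactly $s$ at $\theta$.
\end{proof}

Let $N_\lambda$ be the number of pairs $(x,y)$ in $\overline{\F}_p$ such that $x^e=y^e=1$ and $\lambda x+y=\lambda+1$.

\begin{cor}\label{cor_Count}
If $s=1$, then every root of $P_\lambda$ is simple or double, and $P_\lambda$ has no simple root if and only if $N_\lambda=\frac{1}{2}(e+1)$.
\end{cor}

\begin{proof}
The map $\theta \mapsto (1+\theta^{-1},\,1-\lambda\theta^{-1})$ is a bijection from the solutions of \eqref{for_Multiple} to the pairs counted by $N_\lambda$ other than $(1,1)$. By Lemma \ref{lem_Roots}, each of these $N_\lambda-1$ roots is double, and $\deg P_\lambda=e-1$.
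\end{proof}

The next lemma uses an auxiliary polynomial in the manner of Stepanov. Arguments of this kind for points on Fermat curves and for shifted subgroups are due to Garc\'ia and Voloch \cite{GV} and to Heath-Brown and Konyagin \cite{HBK}.

\begin{lemma}\label{lem_Stepanov}
Suppose that $e \geq 3$ is odd, $p \nmid e(e+1)$ and $N_1=\frac{1}{2}(e+1)$. Then $2e+1$ is a power of $p$.
\end{lemma}

\begin{proof}
Put $F_j:=(1+z)^j+(1-z)^j-2$, $c:=\gcd(3,2e+1)$ and $m:=(2e+1)/c$. Define
\begin{equation*}
\Phi:=\frac{3}{c}\,(e+1)\,F_{2e+1}-2m\,F_{e+1}\,(F_e+3) \in \mathbb{Z}[z].
\end{equation*}
Over $\mathbb{Z}$, the leading terms of $F_{2e+1}$, $F_{e+1}$ and $F_e+3$ are $2(2e+1)z^{2e}$, $2z^{e+1}$ and $2ez^{e-1}$. Hence $\deg \Phi \leq 2e$, and the coefficient of $z^{2e}$ in $\Phi$ is $2m(3-e)$.

We claim that $\Phi$ vanishes modulo $p$. By hypothesis there are $\frac{1}{2}(e+1)$ elements $z_0 \in \overline{\F}_p$ with $(1+z_0)^e=(1-z_0)^e=1$. Fix one, and put $\xi:=(1+z_0)^{-1}$ and $\eta:=-(1-z_0)^{-1}$. For $j \equiv 1 \pmod e$,
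\begin{align*}
F_j(z_0+h)&=(1+z_0)(1+\xi h)^j+(1-z_0)(1+\eta h)^j-2\\
&\equiv (\xi-\eta)\,h^2\left[\binom{j}{2}+\binom{j}{3}(\xi+\eta)h\right] \pmod{h^4}.
\end{align*}
Similarly $F_e(z_0+h)+3 \equiv 3+e(\xi+\eta)h \pmod{h^2}$. The following identities hold in $\mathbb{Z}$:
\begin{align*}
\frac{3}{c}(e+1)\binom{2e+1}{2}&=2m\cdot 3\binom{e+1}{2},\\
\frac{3}{c}(e+1)\binom{2e+1}{3}&=2m\left[3\binom{e+1}{3}+e\binom{e+1}{2}\right].
\end{align*}
Indeed, both sides of the first equal $3me(e+1)$, and both sides of the second equal $me(e+1)(2e-1)$. So the reduction of $\Phi$ vanishes to order at least $4$ at each $z_0$. This accounts for $2e+2$ zeros, which proves the claim.

Suppose that $p \nmid m$. The coefficient of $z^{2e}$ then gives $e \equiv 3 \pmod p$. As $p \nmid e$, it follows that $p \geq 5$. The coefficient of $z^4$ in $\Phi$ is
\begin{equation*}
\frac{6}{c}(e+1)\binom{2e+1}{4}-2m\left[6\binom{e+1}{4}+4\binom{e+1}{2}\binom{e}{2}\right]
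=-\frac{1}{2}\,me^2(e^2-1).
\end{equation*}
This is congruent to $-36m \not\equiv 0 \pmod p$, contradicting the claim.

Therefore $p \mid m$. If $p=3$, this forces $c=3$. So in all cases $p \nmid \frac{3}{c}(e+1)$, and $F_{2e+1}=0$ in $\F_p[z]$. Write $2e+1=p^kj$ with $p \nmid j$. Then $F_j^{p^k}=F_{2e+1}=0$. The integer $j$ is odd, and if $j \geq 3$ then $F_j$ has the non-zero leading term $2jz^{j-1}$. Hence $j=1$.
\end{proof}

\begin{prop}\label{prop_Powers}
Suppose that, for every $\lambda \in \F_p \setminus\{0,-1\}$, either $P_\lambda$ is constant or some prime other than $p$ divides the multiplicities of all its roots. Then either $d=p^k+1$ with $k \geq 0$, or $p=3$ and $d=\frac{1}{2}(3^k+1)$ with $k$ odd.
\end{prop}

\begin{proof}
If $e=1$ then $d=s+1$, so we assume that $e>1$. By Lemma \ref{lem_Roots} no $P_\lambda$ is constant.

Suppose first that $s>1$. No root of $P_1$ has multiplicity $1$ or $s$. By Lemma \ref{lem_Roots}, every root therefore lies in $\F_s^*$ and has multiplicity $s+1$. If there are $r$ roots, then $0<r<s$ and $r(s+1)=s(e-1)$. The equation implies $s \mid r$, which is impossible.

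So $s=1$ and $p \nmid e(e+1)$. Corollary \ref{cor_Count} gives $N_\lambda=\frac{1}{2}(e+1)$ for every $\lambda$. In particular $e$ is odd, and Lemma \ref{lem_Stepanov} shows that $Q:=2e+1$ equals $p^k$ for some $k$. Since $Q \equiv 3 \pmod 4$, $k$ is odd. Also $d=\frac{1}{2}(Q+1)$, and the $e$-th roots of unity are the non-zero squares of $\F_Q$.

It remains to exclude $p \geq 5$. In that case we may take $\lambda=3$. Each of the $N_3=\frac{1}{4}(Q+1)$ pairs gives four points of the conic $3X^2+Y^2=4$ with $X,Y \in \F_Q^*$. Together with $(0,\pm2)$ this makes $Q+3$ points. But a non-singular conic over $\F_Q$ has only $Q+1$ points.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm_Bent}]
We may take $u$ to be one of the non-zero values of $W_a$, so that $u \in \mathbb{Z}[\zeta]$. The number $u\overline{u}=M^2$ is rational, because $q^2/M^2$ is an integer. Each $\sigma_\mu$ commutes with complex conjugation, so $|\sigma_\mu(u)|=M$ and $|\langle u \rangle_\lambda|=M^3$. By \eqref{for_Bracket}, each of the $q^2/M^2$ non-zero terms $\langle W_a(b) \rangle_\lambda$ equals $\langle u \rangle_\lambda$. Hence
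\begin{equation}\label{for_Size}
\Bigl|\frac{1}{q}\sum_{b \in \F_q} \langle W_a(b) \rangle_\lambda\Bigr|=qM.
\end{equation}

Suppose that some $P_\lambda$ is not constant, and that no prime factor of $\delta$ divides the multiplicities of all its roots. Then Theorem \ref{thm_Weil} applies to each of the $\delta-1$ character sums in Lemma \ref{lem_Moment}. Since $P_\lambda$ has at most $d-2$ roots, \eqref{for_Size} gives
\begin{equation*}
qM \leq q(d-2)+(\delta-1)(d-3)q=q\bigl(\delta(d-3)+1\bigr).
\end{equation*}
This contradicts the hypothesis on $M$. As $p \nmid \delta$, Proposition \ref{prop_Powers} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Criterion}]
The solutions of $(x+1)^d=x^d$ in $\F_q$ are the $\delta-1$ elements $(\omega-1)^{-1}$ with $\omega \in \F_q$, $\omega^d=1$ and $\omega \neq 1$. Planarity therefore gives $\delta=2$. Write $g:=g(\phi)$. By \eqref{for_Power}, $W_a(0)=\phi(a)g$.

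For $a \neq 0$, both $W_a(b)$ and $g$ are elements $w \in \mathbb{Z}[\zeta]$ with $w\overline{w}=q$. There is only one prime of $\mathbb{Z}[\zeta]$ above $p$, so they generate the same ideal. Their quotient is thus an algebraic integer whose conjugates all have absolute value $1$, and so is a root of unity. This gives the standard description \cite{KSW}
\begin{equation*}
W_a(b)=\nu_a(b)\,\zeta^{j}g, \qquad \nu_a(b) \in \{\pm1\},
\end{equation*}
where $j$ depends on $a$ and $b$. As $\nu_a(0)=\phi(a)$, condition (i) says that $\nu_a(b)=\phi(a)$ for all $a \neq 0$ and all $b$.

Put $S_\lambda:=\sum_{z \in \F_q}\phi\bigl(\lambda(\lambda+1)P_\lambda(z)\bigr)$. Using \eqref{for_Bracket} and \eqref{for_BracketGauss}, Lemma \ref{lem_Moment} becomes
\begin{equation}\label{for_Signs}
qZ_\lambda=\phi\bigl(a\lambda(\lambda+1)\bigr)\,g\,\Bigl(\phi(a)\sum_{b \in \F_q}\nu_a(b)-S_\lambda\Bigr).
\end{equation}

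Assume (i). The last factor in \eqref{for_Signs} is then $q-S_\lambda$. Replacing a square $a$ by a non-square changes the sign of the right side and leaves the left side fixed, so both sides vanish. Thus $S_\lambda=q$, and every term of $S_\lambda$ equals $1$. This is (ii), and (iii) is its case $\lambda=1$.

Assume (iii). Then $Z_1=0$ and $S_1=q$, so \eqref{for_Signs} gives $\phi(a)\sum_b \nu_a(b)=q$. Hence $\nu_a(b)=\phi(a)$ for all $b$, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Planar}]
Let $x^d$ be planar and weakly regular. By Theorem \ref{thm_Criterion}, for every $\lambda$,
\begin{equation*}
\Bigl|\sum_{z \in \F_q}\phi(P_\lambda(z))\Bigr|=q>(d-3)\sqrt{q}.
\end{equation*}
By Theorem \ref{thm_Weil}, each $P_\lambda$ is a constant times a square. Proposition \ref{prop_Powers} shows that $d=p^k+1$, or that $p=3$ and $d=\frac{1}{2}(3^k+1)$ with $k$ odd. By the criteria of Coulter and Matthews \cite{CM} recalled in Section 1, such a monomial is planar exactly when \eqref{famDO} or \eqref{famCM} holds.

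Conversely, the monomials in \eqref{famDO} and \eqref{famCM} are planar. Their weak regularity is known, but it also follows quickly from Theorem \ref{thm_Criterion}(iii). In case \eqref{famDO} we have $P_1=2$. In case \eqref{famCM}, put $Q:=3^k$, so that $s=1$ and $e=\frac{1}{2}(Q-1)$. Since $2=-1$ is a non-square in $\F_Q$, all $Q+1$ points of the conic $X^2+Y^2=2$ are affine and have $XY \neq 0$. Thus $N_1=\frac{1}{4}(Q+1)=\frac{1}{2}(e+1)$, and by Corollary \ref{cor_Count} every root of $P_1$ is double. The leading coefficient of $P_1$ is $d(d-1)=2$, so $P_1=2R^2$ with $R \in \F_3[z]$. Finally, a root $z \in \F_q$ of $P_1$ would give $(z+1)^d-z^d=z^d-(z-1)^d$, contrary to planarity.
\end{proof}

\section{Remark}

For any planar monomial $Z_1=0$, so \eqref{for_Signs} gives
\begin{equation*}
\phi(a)\sum_{b \in \F_q}\nu_a(b)=\sum_{z \in \F_q}\phi\bigl(2P_1(z)\bigr).
\end{equation*}
Weak regularity is what makes the left side large. If the signs $\nu_a(b)$ were almost evenly divided, this identity would not conflict with Weil's bound. We do not know whether every planar monomial is weakly regular. If so, Theorem \ref{thm_Planar} would extend Theorem \ref{thm_Zieve} to the range $q>(d-3)^2$ with no further hypothesis.

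\end{document}
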